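# The critical exponent for the regularity of extremal solutions of fully nonlinear Gelfand problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundedness of the extremal solution of $-\mathcal F[u]=\mu f(u)$, where $f$ is convex and superlinear and $\mathcal F$ is a uniformly elliptic operator in non-divergence form, possibly fully nonlinear and neither convex nor concave. The role of the dimension is taken over by the rate $|x|^{-\alpha}$ at which positive supersolutions can blow up. We prove a priori bounds for $\alpha<2$ which do not depend on any regularity of the coefficients. We show that these bounds fail for every $\alpha>2$, already for $f(u)=e^u$ and linear operators in $\mathbb R^3$. For $f(u)=(1+u)^p$ the critical value is $2p/(p-1)$.

## 1. Introduction

This paper is concerned with the Dirichlet problem
$$
-\mathcal F[u]=\mu f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1}
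$$
Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded $C^2$ domain, $\mu>0$, and $\mathcal F$ is a uniformly elliptic operator. We assume that
$$
f\in C^1[0,\infty)\ \text{ is convex and nondecreasing},\qquad f(0)>0,\qquad \lim_{s\to\infty}f(s)/s=\infty. \tag{2}
$$
The two standard examples are:

- (i) $f(s)=e^s$, which gives the Gelfand model of thermal explosion;
- (ii) $f(s)=(1+s)^p$ with $p>1$, which gives a Lane–Emden equation.

There is a number $\mu^*\in(0,\infty)$ such that (1) has a minimal positive solution $u_\mu$ for $\mu<\mu^*$, and no positive solution for $\mu>\mu^*$. The increasing limit $u^*=\lim_{\mu\uparrow\mu^*}u_\mu$ is the *extremal solution*. The basic question, raised in [BV] and [B], is whether $u^*$ is bounded.

For the Laplacian the answer is known. In case (i), $u^*$ is bounded in all domains exactly when $n\le9$. In case (ii) the condition is $n-2<4p'+4\sqrt{p'}$, where $p'=p/(p-1)$; see [JL], [CR]. For general $f$, boundedness was proved by Nedev [N] for $n\le3$, by Cabré [C] and Villegas [V] for $n=4$, and by Cabré, Figalli, Ros-Oton and Serra [CFRS] for $n\le9$. Recent refinements can be found in [FF] and [HZZ]. Advection terms were considered in [CG]. Erneta [E] extended the interior estimates of [CFRS] to linear operators with Lipschitz coefficients, with constants that depend on the Lipschitz norm.

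All these proofs insert test functions in an integral stability inequality. No such inequality is available when a non-divergence operator has rough coefficients, or when the diffusion is controlled. To our knowledge, the regularity of $u^*$ in general domains has remained open for such operators, even for the Gelfand problem with Pucci's minimal operator in the plane.

We consider Isaacs operators
$$
\mathcal F[u]=F(D^2u,x)=\sup_{i\in I}\,\inf_{j\in J}\ \operatorname{tr}\big(A^{ij}(x)D^2u\big). \tag{3}
$$
The index sets $I,J$ are arbitrary, and the symmetric matrices $A^{ij}(x)$ have their eigenvalues in $[\lambda,\Lambda]$, with $0<\lambda\le\Lambda$. This class contains linear, Bellman and Pucci operators. All equations and inequalities are meant in the viscosity sense. To have a comparison principle we suppose that the $A^{ij}$ are Lipschitz, uniformly in $i,j$. *The Lipschitz constant enters none of our estimates.*

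For these operators the dimension alone cannot decide the question. Set
$$
\tilde N=1+(n-1)\Lambda/\lambda .
$$
If $\tilde N>2$, the function $-2\log|x|$ solves a Gelfand equation for Pucci's minimal operator. It is linearly stable when $\tilde N\ge10$, which can happen in every dimension $n\geq 2$. We therefore measure an operator by the growth of its supersolutions. Let
$$
\mathcal F^-[u]=F^-(D^2u,x)=\inf_{i,j}\operatorname{tr}\big(A^{ij}(x)D^2u\big).
$$
Thus $\mathcal F^-=\mathcal F$ if $\mathcal F$ is linear or concave.

**Definition 1.1.** Let $\alpha>0$. We say that $\mathcal F$ satisfies $(H_\alpha)$, with constant $C_0$, if
$$
\inf_{B_r(x)}w\le C_0\Big(\frac Rr\Big)^{\alpha}\inf_{B_R(x)}w\qquad\text{for }0<r<R,
$$
whenever $B_{2R}(x)\subset\Omega$, $w\ge0$ and $-\mathcal F^-[w]\ge0$ in $B_{2R}(x)$.

For the Laplacian, $(H_\alpha)$ means $\alpha\ge n-2$. If the coefficients are constant, $(H_\alpha)$ holds for every $\alpha$ larger than the scaling exponent $\alpha^*(F^-)$ of Armstrong, Sirakov and Smart [ASS]. Every operator (3) satisfies $(H_\alpha)$ for $\alpha>\tilde N-2$.

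Our two main results say that the critical value of $\alpha$ is $2$.

**Theorem 1.1.** *Assume (2), and let $\mathcal F$ satisfy $(H_\alpha)$ with $\alpha<2$. Then $u^*$ is locally bounded in $\Omega$. If in addition $sf'(s)/f(s)\to\infty$ as $s\to\infty$, in particular if $f(s)=e^s$, then $u^*\in L^\infty(\Omega)$. The bounds depend on $\mathcal F$ only through $\lambda,\Lambda,\alpha,C_0$.*

**Theorem 1.2.** *Let $n\in\{3,4\}$, $f(s)=e^s$ and $\alpha>2$. There are a smooth bounded domain $\Omega$ and a family of linear operators with smooth coefficients, all satisfying $(H_\alpha)$ with the same $\lambda,\Lambda,C_0$, whose extremal solutions are not locally uniformly bounded in $\Omega$.*

Recall that for the Laplacian the critical value of $\alpha=n-2$ is $8$. It drops to $2$ once the variational structure is lost. So the range $n-2<2$ of Nedev's theorem, which is far from optimal for the Laplacian, is the correct one in the non-divergence setting.

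Theorem 1.1 has the following explicit consequence.

**Corollary 1.1.** *The conclusions of Theorem 1.1 hold in each of the following cases:*

- (a) *$\mathcal F$ has constant coefficients and $\alpha^*(F^-)<2$;*
- (b) *$\mathcal F$ is any operator (3) and $(n-1)\Lambda/\lambda<3$. The bounds then depend only on $n,\lambda,\Lambda,\Omega,f$.*

The bounds in (b) are uniform under regularization of measurable coefficients. Wherever $u^*$ is locally bounded it is a Hölder continuous solution, by the Krylov–Safonov estimates.

We stress what is not proved here. We do not treat the endpoint $\alpha=2$. Theorem 1.2 is for $n\ge3$ and uses variable coefficients, so we do not claim that (a) or (b) is optimal. In terms of the ellipticity ratio, the range $4\le\tilde N<10$ remains open. Proposition 2.1 below shows that in this range there are no singular solutions of the homogeneous type used for Theorem 1.2.

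The proof of Theorem 1.1 replaces stability by the existence of a second, larger solution. The normalized difference $\phi$ of the two solutions is a supersolution of $\mathcal F^-$. We first show that $f(u)\le C(1+\phi)$. This is a pointwise counterpart of Nedev's use of $f(u)$ as a test function. We then touch $u$ from above by a bounded concave function of $\phi$, and apply the weak Harnack inequality near the contact point.

Section 2 contains more general statements, and Section 3 collects preliminary facts. The estimates in terms of $\phi$ are proved in Section 4, and the a priori bounds in Section 5. Singular solutions are studied in Section 6.

## 2. More general results

Throughout, $p\in(1,\infty]$ and $p'=p/(p-1)$, with $p'=1$ if $p=\infty$. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$. A constant is called *universal* if it depends only on $n,\lambda,\Lambda,\Omega,f,p,\alpha,C_0$.

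### 2.1. A priori estimates

The case $p=\infty$ of the next result is Theorem 1.1.

**Theorem 2.1.** *Assume (2). If $p<\infty$, assume also that $f(s)/(1+s)^p$ is bounded. Let $\mathcal F$ satisfy $(H_\alpha)$ with*
$$\alpha<2p'.$$

- (i) *There are universal constants $C,k$ such that $u^*\le Cd^{-k}$ in $\Omega$.*
- (ii) *If $sf'(s)/f(s)\to\infty$ as $s\to\infty$, then $u^*\le C$ in $\Omega$, with $C$ universal.*

### 2.2. Optimality

The following theorem contains Theorem 1.2, and shows that $2p'$ cannot be increased for any $p$.

**Theorem 2.2.** *Let $n\ge3$ and $\alpha>\max\{2p',n-2\}$. Let $f(s)=(1+s)^p$ if $p<\infty$, and $f(s)=e^s$ if $p=\infty$. There exist a smooth bounded domain $\Omega\ni0$ and a uniformly elliptic operator $L=\operatorname{tr}(A(x/|x|)D^2\cdot)$, with $A$ smooth on the sphere, which have the following properties.*

- (i) *The problem $-LU=f(U)$ in $\Omega\setminus\{0\}$, $U=0$ on $\partial\Omega$, has a positive solution such that $U(x)\to\infty$ as $x\to0$.*
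- (ii) *There are linear operators $L_\varepsilon$ with smooth coefficients, equal to $L$ outside $B_\varepsilon$, which satisfy $(H_\alpha)$ with $\lambda,\Lambda,C_0$ independent of $\varepsilon$. Their extremal solutions satisfy*
$$\liminf_{\varepsilon\to0}u^*_\varepsilon\ge U\qquad\text{in }\Omega\setminus\{0\}.$$

### 2.3. Homogeneous singular solutions

We use polar coordinates $x=r\omega$. For homogeneous solutions, the number $10$ reappears as a condition on the ellipticity ratio.

**Proposition 2.1.** *Let $L=\operatorname{tr}(A(x)D^2\cdot)$, with $\lambda I\le A\le\Lambda I$. Suppose that $U=-2\log r+\vartheta(\omega)$ and $\psi=r^{-\gamma}h(\omega)>0$ are $C^2$ functions such that*
$$-LU=e^U,\qquad -L\psi\ge e^U\psi\qquad\text{in }\mathbb R^n\setminus\{0\}.$$
*Then $\tilde N\ge10$.*

The bound is attained for $A=\lambda\,\omega\otimes\omega+\Lambda(I-\omega\otimes\omega)$, with $\vartheta,h$ constant and $\gamma=4$.

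## 3. Preliminaries

Let $\mathcal M^+$ and $\mathcal M^-$ be the Pucci operators, that is, the supremum and the infimum of $\operatorname{tr}(AD^2\cdot)$ over $\lambda I\le A\le\Lambda I$. The operator $F$ is positively homogeneous, and
$$
\mathcal M^-\le F^-\le F\le\mathcal M^+,\qquad F(X+Y,x)\ge F(X,x)+F^-(Y,x). \tag{4}
$$

We begin with some standard rules for viscosity inequalities. Compare [A, Lemma 3.2] and [MS, Lemmas 3.1 and 3.4].

**Lemma 3.1.** *Let all functions below be continuous.*

- (i) *If $-\mathcal F[w_1]\ge g_1$ and $-\mathcal F[w_2]\le g_2$, then $-\mathcal F^-[w_1-w_2]\ge g_1-g_2$. Hence also $-\mathcal M^-[w_1-w_2]\ge g_1-g_2$.*
- (ii) *If $-\mathcal F[w]\le g$ and $\Theta\in C^1$ is convex with $\Theta'>0$, then $-\mathcal F[\Theta(w)]\le\Theta'(w)g$.*
- (iii) *If $k\ge0$ and $-\mathcal M^-[w]\ge-k$ in $\{w<\delta\}$, then $-\mathcal M^-[\min\{w,\delta\}]\ge-k$.*

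*Proof.* (i) Let $w_1-w_2-\psi$ have a strict local minimum at $x_0$, with $\psi\in C^2$. Apply [CIL, Theorem 3.2] to $w_2(x)-(w_1-\psi)(y)-|x-y|^2/2\epsilon$. We get points $x_\epsilon,y_\epsilon\to x_0$ and matrices $X,Y$ with
$$F(X,x_\epsilon)\ge-g_2(x_\epsilon),\qquad F(Y+D^2\psi(y_\epsilon),y_\epsilon)\le-g_1(y_\epsilon).$$
The square roots of the $A^{ij}$ are uniformly Lipschitz. Therefore $F(X,x_\epsilon)-F(Y,y_\epsilon)\le C|x_\epsilon-y_\epsilon|^2/\epsilon\to0$, and (4) gives the claim.

(ii) A function touching $\Theta(w)$ from above at $x_0$ also touches $\Theta(w(x_0))+\Theta'(w(x_0))(w-w(x_0))$ from above.

(iii) A test function touches either $w$, at a point of $\{w<\delta\}$, or the constant $\delta$. ∎

By (i) and the Alexandrov–Bakelman–Pucci (ABP) estimate, $\mathcal F$ and $\mathcal F^-$ satisfy the comparison principle. Perron's method then solves the Dirichlet problem for continuous data.

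Let $\xi\in C^2(\Omega)\cap C(\overline\Omega)$ solve $-\mathcal M^+[\xi]=1$ in $\Omega$, $\xi=0$ on $\partial\Omega$. The usual barriers give $cd\le\xi\le Cd$. We also fix a point $x_*\in\Omega$ and the ball $B=B_{d(x_*)/2}(x_*)$.

**Lemma 3.2.** *Let $w\ge0$ be continuous, and let $k\ge0$.*

- (i) *Suppose that $-\mathcal M^-[w]\ge-k$ in a ball $B_{2r}$, and that $|\{w\ge t\}\cap B_r|\ge\eta|B_r|$ for some $\eta>0$. Then $t\le C(n,\lambda,\Lambda,\eta)\,(\inf_{B_r}w+kr^2)$.*
- (ii) *If $-\mathcal M^-[w]\ge-k$ in $\Omega$, then $w\ge(c\inf_Bw-Ck)\,d$ in $\Omega$.*
- (iii) *If $-\mathcal M^-[w]\ge1$ in $\Omega$, then $w\ge cd$ in $\Omega$.*
- (iv) *If $w>0$ in $\overline B$ and $-\mathcal M^-[w]\ge kw$ in $B$, then $k\le C$.*

*In (ii)–(iv) the constants are universal.*

*Proof.* Part (i) is the weak Harnack inequality [CC, Theorem 4.8].

For (ii), the function $w+k\xi$ is a supersolution of $\mathcal M^-$. Compare it with the solution of $\mathcal M^-=0$ in $\Omega\setminus\overline B$ that equals $\inf_Bw$ on $\partial B$ and $0$ on $\partial\Omega$, and use Hopf's lemma.

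In (iii), comparison with a paraboloid gives $\inf_Bw\ge c$, and (ii) applies.

For (iv), let $r_0$ be the radius of $B$. The function $\psi=(r_0^2-|x-x_*|^2)^2$ satisfies $-\mathcal M^-[\psi]\le C\psi$ in $B$, and some positive multiple of it touches $w$ from below inside $B$. ∎

The next lemma, of three-spheres type (see [CL]), is our tool for checking $(H_\alpha)$.

**Lemma 3.3.** *Let $0<r<s$, and let $w\ge0$ satisfy $-\mathcal F^-[w]\ge0$ in $B_{2s}(x)$. Suppose that on $\{r\le|y-x|\le s\}$ there is a continuous function $\Phi$ with*
$$\mathcal F^-[\Phi]\ge0,\qquad 0<c_1\le|y-x|^\alpha\Phi(y)\le c_2 .$$
*Then $\inf_{B_r(x)}w\le C(s/r)^\alpha\inf_{B_s(x)}w$, with $C=C(n,\lambda,\Lambda,\alpha,c_2/c_1)$.*

*Proof.* Let $m=\inf_{B_r(x)}w$. By comparison, $w\ge mr^\alpha(\Phi/c_2-s^{-\alpha})$ in the annulus. Hence $w\ge m(r/s)^\alpha$ in the ball with center $x$ and radius $(c_1/2c_2)^{1/\alpha}s$. Now apply Lemma 3.2 (i). ∎

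If $\alpha>\tilde N-2$, we may take $\Phi=|y-x|^{-\alpha}$ for any operator (3). If the coefficients are constant and $\alpha>\alpha^*(F^-)$, we may take a convex increasing function of the fundamental solution of $F^-$ constructed in [ASS], chosen to be homogeneous of degree $-\alpha$. So Corollary 1.1 follows from Theorem 1.1.

Finally we recall the construction of the minimal branch. If (1) has a nonnegative supersolution in $C(\overline\Omega)$, monotone iteration from $0$ converges to a minimal solution below it. In particular $u_\mu$ increases with $\mu$.

The function $\xi/\max\xi$ is a supersolution when $\mu\le2\mu_0$, where $2\mu_0=(f(1)\max\xi)^{-1}$. On the other hand $f(s)\ge cs$, so Lemma 3.2 (iv) bounds $\mu$ from above. Thus
$$
0<\mu_0<\mu^*\le C, \tag{5}
$$
with $\mu_0$ and $C$ universal.

## 4. Estimates in terms of the difference of two solutions

In this section and the next we fix $\mu_0\le\mu<\nu<\mu^*$, and set
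$$u=u_\mu,\qquad v=u_\nu .$$
All universal constants are independent of $\mu$ and $\nu$.

By Lemma 3.1 (i) and the convexity of $f$,
$$-\mathcal F^-[v-u]\ge\nu f(v)-\mu f(u)\ge\mu f'(u)(v-u)+(\nu-\mu)f(0).$$
Hence $v>u$ in $\Omega$, and we can define
$$m=\inf_B(v-u)>0,\qquad \phi=(v-u)/m .$$
We have
$$
-\mathcal F^-[\phi]\ge\mu f'(u)\phi\ge0,\qquad \inf_B\phi=1,\qquad \phi\ge cd, \tag{6}
$$
where the last inequality comes from Lemma 3.2 (ii). Comparison with multiples of $\xi$ shows that $u/d$ and $\phi/d$ are bounded. That bound is not universal, and we use it only qualitatively.

For $a\ge0$ we have $a\phi-u=(a/m)v-(1+a/m)u$. So Lemma 3.1 (i) and the homogeneity of $\mathcal F$ yield
$$
-\mathcal M^-[a\phi-u]\ge a\mu f'(u)\phi-\mu f(u). \tag{7}
$$
This inequality is the reason why no linearization of $\mathcal F$ is needed.

**Proposition 4.1.** *There is a universal constant $C$ such that*
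$$u\le C\phi\qquad\text{and}\qquad f(u)\le f(0)+C\phi\qquad\text{in }\Omega .$$

*Proof.* **Step 1.** By (6) and Lemma 3.2 (iv), $\mu f'(\inf_Bu)\le C$. Since $\mu\ge\mu_0$ and $f'(s)\to\infty$, we get $\inf_Bu\le C$. By Lemma 3.2 (i) there is a universal $C_1$ with
$$
|\{u\le C_1\}\cap B|\ge|B|/2. \tag{8}
$$

**Step 2.** The quotient $f(s)/s$ is not nonincreasing, so there is $s_0>0$ with $s_0f'(s_0)>f(s_0)$. Let $\delta_0=s_0-f(s_0)/f'(s_0)>0$. For $s\ge s_0$, convexity gives
$$f(s)\le f(s_0)+(s-s_0)f'(s)\le(s-\delta_0)f'(s).$$
Set $K=f(0)/\delta_0$ and $Z(s)=f(s)-f(0)+Ks$. Then $Z$ is convex and increasing, $Z(0)=0$, and
$$f'Z-fZ'=K(sf'-f)-f(0)f' .$$
The right-hand side is nonnegative for $s\ge s_0$. Therefore
$$
f'Z-fZ'\ge-C\qquad\text{on }[0,\infty). \tag{9}
$$

**Step 3.** Let $\tau=\inf_\Omega(v-u)/Z(u)$. Since $Z(u)/d$ is bounded and $\phi\ge cd$, we have $0<\tau<\infty$. Consider
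$$w=v-u-\tau Z(u)\ge0 .$$
Apply Lemma 3.1 (ii) with $\Theta(s)=s+\tau Z(s)$, and then Lemma 3.1 (i). Using $v-u\ge\tau Z(u)$, (5) and (9), we obtain
$$
-\mathcal M^-[w]\ge\mu f'(u)(v-u)-\tau\mu Z'(u)f(u)\ge\tau\mu\,(f'Z-fZ')(u)\ge-C\tau .
$$

Suppose that $\tau\le c_0m$, where $c_0$ is a small universal constant. By (8), $w\ge m-\tau Z(C_1)\ge m/2$ on at least half of $B$. Lemma 3.2 (i) gives $\inf_Bw\ge cm$, and then Lemma 3.2 (ii) gives $w\ge cmd$ in $\Omega$. Since $Z(u)/d$ is bounded, this contradicts the definition of $\tau$.

Hence $\tau>c_0m$, that is, $Z(u)\le\phi/c_0$. Both assertions follow. ∎

Near the boundary we can say more if $f$ grows fast.

**Proposition 4.2.** *Assume that $sf'(s)/f(s)\to\infty$. For each $\eta\in(0,1)$ there is $C_\eta$, depending only on $\eta$ and universal quantities, such that*
$$u\le C_\eta\,\phi^\eta d^{1-\eta}\qquad\text{in }\Omega .$$

*Proof.* Let
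$$\psi=\phi^\eta\xi^{1-\eta}=\min_{\rho>0}\big(\eta\rho^{1-\eta}\phi+(1-\eta)\rho^{-\eta}\xi\big).$$
The minimum is attained at $\rho=\xi/\phi$. Since $\psi/d$ is bounded above and below, $K=\sup_\Omega u/\psi$ is finite. Put $w=K\psi-u\ge0$.

Let a test function touch $w$ from below at $x$, and let $\rho=\xi(x)/\phi(x)$. The same test function then touches $a\phi-u+b\xi$ from below at $x$, where
$$a=K\eta\rho^{1-\eta},\qquad b=K(1-\eta)\rho^{-\eta}.$$
At the point $x$ we have $a\phi=\eta K\psi\ge\eta u$. By (6), $b\ge c_\eta K$. From (7) and $-\mathcal M^+[\xi]=1$ we conclude that
$$-\mathcal M^-[w]\ge\mu\big(\eta uf'(u)-f(u)\big)+c_\eta K\ge c_\eta K-C_\eta' .$$

If the last quantity were at least $1$, Lemma 3.2 (iii) would give $w\ge cd$. This contradicts the definition of $K$, because $\psi/d$ is bounded. Hence $K\le(1+C'_\eta)/c_\eta$. ∎

The hypothesis $(H_\alpha)$ is used only in the next lemma. It says that $\phi$ cannot be large on most of a ball unless the ball is small.

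**Lemma 4.1.** *There are universal constants $N,C_2$ with the following property. If $x\in\Omega$, $0<r\le d(x)/4$ and $t\ge C_2\,d(x)^{-N}r^{-\alpha}$, then*
$$|\{\phi<t/2\}\cap B_r(x)|\ge|B_r|/2 .$$

*Proof.* Let $\iota(y)$ be the infimum of $\phi$ over $B_{d(y)/2}(y)$. If $|y-y'|\le d(y)/4$, the balls associated with $y$ and $y'$ both contain $B_{d(y)/4}(y')$. So $\iota(y)$ and $\iota(y')$ are comparable, by Lemma 3.2 (i).

Any point $x$ can be joined to $x_*$ in at most $C+C|\log d(x)|$ such steps, and $\iota(x_*)=1$. Hence $\iota(x)\le Cd(x)^{-N}$. By (6) and $(H_\alpha)$,
$$\inf_{B_r(x)}\phi\le Cd(x)^{-N}r^{-\alpha}.$$
The conclusion follows from Lemma 3.2 (i), if $C_2$ is large. ∎

## 5. A priori estimates for the extremal solution

*Proof of Theorem 2.1.* It is enough to prove the estimates for $u=u_\mu$.

**Step 1. Choice of the parameters.** Let $\theta=1/p'$, so that $\theta<2/\alpha$. We write $f=f^{1/p}f^{\theta}$, with $1/p=0$ if $p=\infty$. Proposition 4.1 and the growth assumption give
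$$
f(u)\le C(1+u)(1+\phi)^\theta . \tag{10}
$$
Fix $k>N$ so large that $\sigma=(1-N/k)/\alpha$ satisfies $2\sigma>\theta$ and $\sigma>1/k$. Then fix
$$
0<\beta<\min\{2\sigma-\theta,\ \sigma-1/k\}, \tag{11}
$$
and set
$$\Psi(s)=2-(1+s)^{-\beta}.$$
The function $\Psi$ is increasing and concave, with $1\le\Psi\le2$ on $[0,\infty)$. The gap between $\Psi$ and its tangent at $t$ is
$$\Gamma_t(s)=\Psi(t)+\Psi'(t)(s-t)-\Psi(s).$$
It is convex and nonnegative, and it vanishes at $s=t$. For $t\ge1$ we have $|\Psi''|\ge ct^{-\beta-2}$ on $[t/2,2t]$. Consequently, for a universal $c_3>0$,
$$
\Gamma_t(s)\ge c_3t^{-\beta}\qquad\text{if }t\ge1,\ \ s\ge0,\ \ s\notin(t/2,2t). \tag{12}
$$

**Step 2. The contact point.** Let $\ell=k$ in case (i), and $\ell=0$ in case (ii). We have to bound
$$S=\max_{\overline\Omega}\frac{d^{\,\ell}u}{\Psi(\phi)} .$$
The maximum is attained at some $x_0\in\Omega$. Put
$$t=\phi(x_0),\qquad d_0=d(x_0),\qquad M=u(x_0)/\Psi(t).$$
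We may assume that $S\ge1$ and $M\ge1$, since otherwise there is nothing to prove. By Proposition 4.1, $u(x_0)\le Ct$. So it suffices to bound $t$ by a universal constant.

We claim that
$$
d_0^{-k}\le Ct. \tag{13}
$$
In case (i), $S\ge1$ gives $d_0^{-k}\le u(x_0)\le Ct$. In case (ii), Proposition 4.2 with $\eta=1/(k+1)$ gives $1\le u(x_0)\le C(td_0^k)^{1/(k+1)}$. This proves (13).

Define $r>0$ by $t=C_2d_0^{-N}r^{-\alpha}$. By (13),
$$
r\le Ct^{-\sigma},\qquad r/d_0\le Ct^{-\sigma+1/k}. \tag{14}
$$
We may therefore assume that $t$ is so large that $t\ge1$ and $r\le d_0/4$.

**Step 3. The weak Harnack inequality.** In $B_{2r}(x_0)$ we have $(d_0/d)^\ell\le1+Cr/d_0$. The definition of $S$ then gives, for a universal $C_4$,
$$
u\le M\Psi(\phi)+C_4M\frac r{d_0}\le CM\qquad\text{in }B_{2r}(x_0). \tag{15}
$$
In this ball consider
$$
w=M\big[\Psi(t)+\Psi'(t)(\phi-t)\big]-u+C_4M\frac r{d_0},\qquad \delta=c_3Mt^{-\beta}.
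$$
By (15),
$$w\ge M\,\Gamma_t(\phi)\ge0,\qquad w(x_0)=C_4M\frac r{d_0}.$$
By (12), it follows that
$$
\{w<\delta\}\subset\{t/2<\phi<2t\}. \tag{16}
$$

Up to an additive constant, $w$ equals $a\phi-u$ with $a=M\Psi'(t)>0$. So (7) gives $-\mathcal M^-[w]\ge-\mu f(u)$. On $\{w<\delta\}$ we have $f(u)\le CMt^\theta$, by (10), (15) and (16). Lemma 3.1 (iii) yields
$$-\mathcal M^-[\min\{w,\delta\}]\ge-CMt^\theta\qquad\text{in }B_{2r}(x_0).$$

By Lemma 4.1 and (16), $\min\{w,\delta\}=\delta$ on at least half of $B_r(x_0)$. Lemma 3.2 (i) now gives $\delta\le C\big(w(x_0)+Mt^\theta r^2\big)$. We divide by $M$ and use (14):
$$t^{-\beta}\le C\big(t^{-\sigma+1/k}+t^{\theta-2\sigma}\big).$$
In view of (11), this bounds $t$ by a universal constant. ∎

## 6. Singular solutions

### 6.1. Construction of the operator

We use an angle-dependent version of the Gilbarg–Serrin operators [GS]. Given smooth positive functions $\kappa,b$ on $\mathbb S=\mathbb S^{n-1}$, let
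$$
A(\omega)=b(\omega)\big(\kappa(\omega)\,\omega\otimes\omega+I-\omega\otimes\omega\big),\qquad
L=b\Big(\kappa\,\partial_{rr}+\frac{n-1}r\partial_r+\frac1{r^2}\Delta_{\mathbb S}\Big).
$$
For a function $g$ on $\mathbb S$ and $\gamma\in\mathbb R$,
$$
L(r^{-\gamma}g)=b\,r^{-\gamma-2}\big[\Delta_{\mathbb S}g+\gamma(\gamma+1)\kappa g-(n-1)\gamma g\big]. \tag{17}
$$
We will take $\kappa$ large on a tiny cap and small elsewhere. The thin cone over the cap produces a subsolution of order $r^{-\alpha}$, but has almost no effect on weaker singularities.

**Lemma 6.1.** *Let $n\ge3$, $0<\gamma<\alpha$ and $\delta>0$. There are smooth positive functions $\kappa,g,h$ on $\mathbb S$ such that*
$$
\Delta_{\mathbb S}g+\alpha(\alpha+1)\kappa g\ge(n-1)\alpha g,\qquad
\Delta_{\mathbb S}h+\gamma(\gamma+1)\kappa h\le\delta h. \tag{18}
$$

*Proof.* Let $\chi\ge0$, $\chi\not\equiv0$, be smooth and supported in a small cap. Set
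$$g=\big((n-1)\alpha-\Delta_{\mathbb S}\big)^{-1}\chi,\qquad h=\big(\delta/2-\Delta_{\mathbb S}\big)^{-1}\chi .$$
The kernels of these two resolvents are positive. Since $\dim\mathbb S\ge2$, both are unbounded near the diagonal, with the same leading singularity. Their ratio therefore tends to $1$ uniformly at the diagonal. If the cap is small enough, we get
$$\gamma(\gamma+1)h\le\alpha(\alpha+1)g\qquad\text{on the support of }\chi .$$
Both inequalities in (18) now hold with
$$\kappa=\frac{\chi}{\alpha(\alpha+1)g}+\frac{\delta}{2\gamma(\gamma+1)} .\qquad ∎$$

### 6.2. Proof of Theorem 2.2

Fix $\gamma\in(2p',\alpha)$. Fix $\delta\in(0,1)$ with $2\delta<(n-1)(\gamma-2p')$. If $p<\infty$, require also $\delta<2/(p-1)$. Let $\kappa,g,h$ be given by Lemma 6.1.

Let $e(s)$ be the largest eigenvalue of $\Delta_{\mathbb S}+s\kappa$, and let $\bar\kappa$ be the mean value of $\kappa$. Testing with constants, and using the second inequality in (18), we get
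$$
0\le s\bar\kappa\le e(s)\le\delta\qquad\text{for }0\le s\le\gamma(\gamma+1). \tag{19}
$$

**Step 1. The singular solution.** Suppose first that $p<\infty$, and let $q=2/(p-1)$. Let $\vartheta>0$ be an eigenfunction for $e(q(q+1))$, and set
$$c_*=(n-1)q-e(q(q+1)),\qquad b=\vartheta^{p-1}/c_*,\qquad U=r^{-q}\vartheta-1 .$$
By (19), $0<c_*\le(n-1)q$. By (17), $-LU=(1+U)^p$. Moreover $f'(U)=pc_*b\,r^{-2}$, and $pq=2p'$.

If $p=\infty$, let $\vartheta$ solve $\Delta_{\mathbb S}\vartheta=2(\bar\kappa-\kappa)$, and set
$$c_*=2(n-1)-2\bar\kappa,\qquad b=e^\vartheta/c_*,\qquad U=-2\log r+\vartheta .$$
By (19), $0<c_*\le2(n-1)$. A direct computation gives $-LU=c_*b\,r^{-2}=e^U$.

In both cases $\partial_rU<0$. Hence $\Omega=\{U>0\}\cup\{0\}$ is a smooth bounded domain, and (i) holds. In both cases we also have
$$f'(U)\le2p'(n-1)\,b\,r^{-2}.$$
Let $\psi=r^{-\gamma}h$. By (17), (18) and the choice of $\delta$,
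$$
-L\psi\ge f'(U)\psi+\delta\,b\,r^{-2}\psi . \tag{20}
$$
Since $\gamma>2p'$,
$$
f(U)\le Cr^{-2}\psi\ \text{ in }\Omega\setminus\{0\},\qquad U/\psi\to0\ \text{ as }x\to0. \tag{21}
$$

**Step 2. The operators $L_\varepsilon$ satisfy $(H_\alpha)$.** Let $\zeta\in C_c^\infty(B_1)$, with $0\le\zeta\le1$ and $\zeta=1$ near the origin. Put
$$A_1=\zeta I+(1-\zeta)A(x/|x|),\qquad L_\varepsilon=\operatorname{tr}\big(A_1(x/\varepsilon)D^2\cdot\big).$$
The ellipticity constants do not depend on $\varepsilon$. By scaling, it suffices to verify the inequality in $(H_\alpha)$ for $L_1$ and all balls of $\mathbb R^n$. Fix the center $x$, and let $\rho=1+|x|$. We distinguish three ranges of radii.

*Radii below $c\rho$.* For $|y-x|\le\rho/2$ we have $|A_1(y)-A_1(x)|\le C|y-x|/\rho$. Let
$$\Phi(y)=\langle A_1(x)^{-1}(y-x),y-x\rangle^{-\alpha/2}.$$
Since $\alpha>n-2$, we have $\operatorname{tr}(A_1(x)D^2\Phi)\ge c'|y-x|^{-\alpha-2}$. Hence $L_1\Phi\ge0$ for $0<|y-x|\le c\rho$, with $c>0$ independent of $x$. So Lemma 3.3 applies.

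*Radii above $2\rho$.* If $|y-x|\ge2\rho$, then $|y|\ge1$ and $|y|$ is comparable to $|y-x|$. By (17) and (18), Lemma 3.3 applies with $\Phi=|y|^{-\alpha}g(y/|y|)$.

*Radii between $c\rho$ and $2\rho$.* Here the infima of a nonnegative supersolution are comparable, by Lemma 3.2 (i).

Multiplying at most three such inequalities, we obtain $(H_\alpha)$.

**Step 3. Existence for $\mu<1$.** Let $0<\mu<\mu'<1$. Following [BCMR], define $H$ by
$$\int_0^{H(s)}\frac{d\tau}{f(\tau)}=\mu'\int_0^s\frac{d\tau}{f(\tau)} .$$
Since $1/f$ is integrable, $H$ is bounded, say by $H_\infty$. Moreover $H(s)\le s$, and
$$H'=\mu'\frac{f(H)}{f},\qquad H''=H'\,\frac{\mu'f'(H)-f'}{f}\le0 .$$
Therefore $-L[H(U)]\ge\mu'f(H(U))$ in $\Omega\setminus\{0\}$.

Given a small $\rho>0$, choose $T$ such that $\{U\ge T\}\subset B_\rho$. Let $w=H(\min\{U,T\})$. For small $\varepsilon$, the function $w$ is constant in $B_{2\varepsilon}$. Hence
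$$-L_\varepsilon w\ge0\ \text{ in }\Omega,\qquad -L_\varepsilon w\ge\mu'f(w)\ \text{ in }\Omega\setminus\overline{B_\rho}.$$
Let $\zeta_\rho\in C_c^\infty(B_{2\rho})$, with $0\le\zeta_\rho\le1$ and $\zeta_\rho=1$ on $\overline{B_\rho}$. Let $z$ solve
$$-L_\varepsilon z=f(H_\infty+1)\,\zeta_\rho\ \text{ in }\Omega,\qquad z=0\ \text{ on }\partial\Omega .$$
The ABP estimate gives $0\le z\le C\rho$, uniformly in $\varepsilon$. Fix $\rho$ so small that $C\rho\le1$ and $\mu f(s+C\rho)\le\mu'f(s)$ for $0\le s\le H_\infty$. Then
$$-L_\varepsilon(w+z)\ge\mu f(w+z)\qquad\text{in }\Omega .$$

It follows that $\liminf_{\varepsilon\to0}\mu^*_\varepsilon\ge1$. It also follows that, for each $\mu<1$, the minimal solutions $u_{\varepsilon,\mu}$ stay bounded as $\varepsilon\to0$.

**Step 4. The lower bound.** We now use stability to identify the singular solution, in the spirit of [BV].

Fix $\mu<1$. Every sequence $\varepsilon\to0$ has a subsequence along which $u_{\varepsilon,\mu}$ converges locally uniformly in $\overline\Omega\setminus\{0\}$. The limit $u$ is a bounded classical solution of $-Lu=\mu f(u)$ in $\Omega\setminus\{0\}$, and it vanishes on $\partial\Omega$. By convexity, on the set $\{U>u\}$,
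$$-L(U-u)=(1-\mu)f(U)+\mu\big(f(U)-f(u)\big)\le(1-\mu)f(U)+f'(U)(U-u).$$

Let $K=\sup(U-u)/\psi$, and suppose that $K>0$. By (21), the supremum is attained at a point of $\Omega\setminus\{0\}$. At that point, (20) gives
$$-L(U-u)\ge-KL\psi\ge f'(U)(U-u)+K\delta\,b\,r^{-2}\psi .$$
Comparing the last two displays and using (21), we find $K\le C(1-\mu)$, with $C$ independent of $\mu$ and of the subsequence.

Since $u^*_\varepsilon\ge u_{\varepsilon,\mu}$ for small $\varepsilon$, we conclude that
$$\liminf_{\varepsilon\to0}u^*_\varepsilon\ge U-C(1-\mu)\psi\qquad\text{in }\Omega\setminus\{0\}.$$
Letting $\mu\uparrow1$ proves (ii). ∎

### 6.3. Proof of Proposition 2.1

The function $w=\log\psi-U$ satisfies
$$-Lw\ge\langle AD\log\psi,D\log\psi\rangle\ge\lambda\gamma^2r^{-2}.$$
If $\gamma\le2$, then $(2-\gamma)U+2w$ is a strict supersolution of $L$ that is homogeneous of degree zero. This is impossible at its minimum point. So $\gamma>2$.

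The function $w+(\gamma-2)\log r$ is also homogeneous of degree zero. At its minimum point,
$$\lambda\gamma^2\le-r^2Lw\le(\gamma-2)\,r^2L(\log r)\le(\gamma-2)\big((n-1)\Lambda-\lambda\big).$$
Hence $\tilde N-2\ge\gamma^2/(\gamma-2)\ge8$. ∎

## References

[A] S. N. Armstrong, Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations, *J. Differential Equations* 246 (2009).

[ASS] S. N. Armstrong, B. Sirakov, C. K. Smart, Fundamental solutions of homogeneous fully nonlinear elliptic equations, *Comm. Pure Appl. Math.* 64 (2011).

[B] H. Brezis, Is there failure of the inverse function theorem?, in *Morse Theory, Minimax Theory and Their Applications to Nonlinear Differential Equations*, International Press, 2003.

[BCMR] H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, *Adv. Differential Equations* 1 (1996).

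[BV] H. Brezis, J. L. Vázquez, Blow-up solutions of some nonlinear elliptic problems, *Rev. Mat. Univ. Complut. Madrid* 10 (1997).

[C] X. Cabré, Regularity of minimizers of semilinear elliptic problems up to dimension 4, *Comm. Pure Appl. Math.* 63 (2010).

[CFRS] X. Cabré, A. Figalli, X. Ros-Oton, J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, *Acta Math.* 224 (2020).

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CG] C. Cowan, N. Ghoussoub, Regularity of the extremal solution in a MEMS model with advection, *Methods Appl. Anal.* 15 (2008).

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).

[CR] M. G. Crandall, P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, *Arch. Rational Mech. Anal.* 58 (1975).

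[CL] A. Cutrì, F. Leoni, On the Liouville property for fully nonlinear equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 17 (2000).

[E] I. U. Erneta, Stable solutions to semilinear elliptic equations for operators with variable coefficients, *Commun. Pure Appl. Anal.* 22 (2023).

[FF] A. Figalli, F. Franceschini, Stable semilinear elliptic equations: $\varepsilon$-regularity à la Brezis and dimensional bounds for the singular set, arXiv:2606.21546.

[GS] D. Gilbarg, J. Serrin, On isolated singularities of solutions of second order elliptic differential equations, *J. Analyse Math.* 4 (1955/56).

[HZZ] L.-H. Huang, Y. Zhou, W. Zou, Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities, arXiv:2610.21641.

[JL] D. D. Joseph, T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, *Arch. Rational Mech. Anal.* 49 (1973).

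[MS] A. Montaru, B. Sirakov, Stationary states of reaction-diffusion and Schrödinger systems with inhomogeneous or controlled diffusion, *SIAM J. Math. Anal.* 48 (2016).

[N] G. Nedev, Regularity of the extremal solution of semilinear elliptic equations, *C. R. Acad. Sci. Paris Sér. I Math.* 330 (2000).

[V] S. Villegas, Boundedness of extremal solutions in dimension 4, *Adv. Math.* 235 (2013).
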